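# The ℓ₁ double-bubble problem: complete solution in ℝ³ and sharp results in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the ℓ₁ double bubbles in ℝ³ for all volumes and all interface weights. Four types occur, one more than in the plane. In every dimension we classify the minimizers for all volumes when the interface weight is small, and we find the exact range in which two boxes sharing a face are optimal.

## 1. Introduction

For disjoint sets $A,B\subset\mathbb R^n$ of finite perimeter and $\eta\in(0,2)$, let
$$E(A,B)=\ell_1(\partial^*A)+\ell_1(\partial^*B)+(\eta-2)\,\ell_1(\partial^*A\cap\partial^*B),\qquad \ell_1(\Sigma)=\int_\Sigma\|\nu\|_1\,d\mathcal H^{n-1}.$$
We minimize $E$ subject to $|A|=a\ge|B|=b>0$. Throughout,
$$t=\eta/2,\quad V=a+b,\quad \beta=b/V,\quad N=n-1,\quad \gamma=1-1/n .$$

### Known results

In the plane, the case $\eta=1$ is due to Morgan, French and Greenleaf [8], with another proof in [2]. Wecht, Barber and Tice [9] found the three planar types for weighted interfaces. Friedrich, Górny and Stefanelli [5] proved the planar classification for all $\eta$ among sets of finite perimeter.

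The only result I know in higher dimensions is [6]: for $n=3$, $\eta=1$ and $b/a\ge1/2$, the minimizer consists of two boxes sharing a square face. According to [6], this was conjectured in [9], where other shapes are conjectured for smaller ratios. I have not seen the text of that conjecture, so I claim novelty for the theorems below and not for the shapes.

### The models

We consider the following configurations, up to translations and symmetries of the cube.

* **$C_k$, for $1\le k\le n$.** With $\rho=1+t\beta^{1-1/k}$ and $H=(V/\rho^k)^{1/n}$,
$$A\cup B=[0,\rho H]^k\times[0,H]^{n-k},\qquad B=[0,\beta^{1/k}\rho H]^k\times[0,H]^{n-k}.$$
* **$T$, defined only if $b<ta$.** Here $A=[0,a^{1/n}]^n$ and $B=[-ts,0]\times Q$, where $Q\subset[0,a^{1/n}]^{N}$ is any axis-parallel cube of side $s=(b/t)^{1/n}$.

Their energies are $2nV^\gamma\Phi^{1/n}$, where $\Phi$ equals, respectively,
$$\Phi_k=(1+t\beta^{1-1/k})^k,\qquad \Phi_T=\big((1-\beta)^\gamma+t^{1/n}\beta^\gamma\big)^n .$$
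For $n=2$, the models $C_1,T,C_2$ are Types I, II, III of [5].

### New results

**Theorem 1.** *Let $n=3$. For all $\eta\in(0,2)$ and all volumes, the minimizers of $E$ are exactly those of $C_1,C_2,C_3,T$ that have the least energy.*

All four types occur for $\eta=1$. In $C_2$ the small chamber is a rod along an edge. At $\beta=0.09$ it is the only minimizer, since $\Phi_2=1.3225$, $\Phi_T>1.325$, $\Phi_3>1.33$ and $\Phi_1=1.5$. Evaluating the formulas numerically for $\eta=1$ gives:

| $b/a$ | $0$ to $0.083$ | $0.083$ to $0.119$ | $0.119$ to $1/2$ | $1/2$ to $1$ |
|---|---|---|---|---|
| minimizer | $C_3$ | $C_2$ | $T$ | $C_1$ |

**Theorem 2.** *For each $n\ge3$ there is $\eta_0(n)>0$ such that, for $\eta\le\eta_0(n)$ and all volumes, the minimizers are exactly the $C_k$ with least $\Phi_k$. Each of $C_1,\dots,C_n$ is the only minimizer for some parameters.*

**Theorem 3.** *Let $n\ge3$ and $\eta\in(0,2)$. Put $\kappa=(1+\sqrt{1+t})^{-2}$ and $\beta_*=\max\{\kappa,\,t/(1+t)\}$.*

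*(a) $C_1$ is a minimizer if and only if $\beta\ge\beta_*$. It is then the only one, except that $C_2$ is also a minimizer when $\beta=\kappa$.*

*(b) If $\beta\le(t^\gamma-t)^n$, then $C_n$ is the only minimizer.*

The threshold $\beta_*$ does not depend on $n$. The constant $\eta_0(n)$ is not explicit. For $n\ge4$ and $\eta>\eta_0(n)$, the volume ratios between (a) and (b) remain open.

The main new step is a reduction to colourings of a $2\times\dots\times2$ grid. The projection bound (1) and the choice of a direction with small overlap in Section 6 come from [5, 6]. Section 3 is a weighted variant of the Bollobás–Leader inequality [1] and follows their strategy of slicing and concavity.

## 2. Reduction to grids

Sets are taken modulo null sets. A *configuration* is a pair $(A,B)$ of disjoint measurable sets of finite measure. It is *pure* if exactly one of the two phases is present.

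Let $\pi_i\Omega\subset\mathbb R^N$ be the set of lines in direction $i$ that meet $\Omega$ in positive length. Call $(\pi_iA,\pi_iB)$ the *shadow* in direction $i$. Put
$$m_i=|\pi_i(A\cup B)|,\qquad I_i=|\pi_iA\cap\pi_iB|,$$
$$F_i=m_i+tI_i=(1-t)m_i+t|\pi_iA|+t|\pi_iB|,\qquad F=\sum_iF_i .$$
Thus an empty, pure or mixed line costs $0$, $1$ or $1+t$. This also defines $F$ in dimension one.

If $P$ denotes the ℓ₁ perimeter, then $E=(1-t)P(A\cup B)+tP(A)+tP(B)$. Slicing by lines gives
$$E\ge 2F.\tag{1}$$
Equality holds exactly when almost every axis-parallel line meets each of $A$, $B$, $A\cup B$ in a (possibly empty) interval. This is the case for the models.

From now on, *minimizer* means a minimizer of $F$ at fixed positive volumes.

The quantity $\Phi=V^{-N}\prod_iF_i$ is invariant under diagonal linear maps, and a volume-preserving diagonal map makes all $F_i$ equal. By AM–GM, minimizers are therefore the minimizers of $\Phi$ that satisfy
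$$F_1=\dots=F_n=:\varphi .\tag{2}$$
For $0\le\beta\le1$, let $g_n(\beta)$ be the infimum of $\log\Phi$ over configurations with $|B|/V=\beta$.

We use the Loomis–Whitney inequality [7] and its functional form [4]: for $f_i\ge0$ on $\mathbb R^N$,
$$\int_{\mathbb R^n}\prod_i f_i(\pi_ix)^{1/N}dx\le\prod_i\Big(\int f_i\Big)^{1/N}.\tag{LW}$$
In particular $\prod_i|\pi_i\Omega|\ge|\Omega|^N$, with equality only for product sets (see [3, 4]). Hence $g_n\ge0=g_n(0)=g_n(1)$.

A *stack* in direction $i$ is obtained by thickening finitely many configurations in $\mathbb R^N$ into slabs and piling them up. Its volumes and its $F_j$, $j\ne i$, are linear in the heights of the slabs. Its $F_i$ depends only on the shadow.

Let $(A_s,B_s)$ be the slices $x_i=s$ of a configuration, and put $d(s)=a|B_s|-b|A_s|$, so that $\int d=0$. An *elementary stack* consists of one nonempty slice with $d(s)=0$, or of two slices with $d(s)>0>d(s')$. Its heights are chosen so that its volumes are $(a,b)$.

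A *grid* is a box in which each side is left whole or *split* into two intervals. Each cell is coloured $A$, $B$ or $\circ$ (a *hole*). We require that no slice is empty and that the two slices in a split direction differ.

**Lemma 1.** *Almost every elementary stack of a minimizer is a minimizer with the same shadow in direction $i$. A grid minimizer exists, and $g_n$ is lower semicontinuous.*

*Proof.* Give the pair $(s,s')$ the heights $(|d(s')|,d(s))$, and integrate against $ds\,ds'/\int d^+$. This counts every slice with $d\neq0$ exactly once. So $F-F_i$ is an average, with positive weights, of its values on elementary stacks. Their shadows lie inside the original shadow, and $F_i$ is strictly monotone in the shadow. This proves the first claim. It also shows that every configuration has an elementary stack with no larger $F$.

Call a direction *simple* if it has at most two distinct nonempty slices. Passing to an elementary stack makes direction $i$ simple and keeps simple directions simple. A configuration that is simple in all directions is a *rearranged grid*: a grid whose intervals are replaced by disjoint measurable sets of the same measures. Rearranging does not change $F$. So it suffices to minimize over grids.

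Take grids with a fixed colouring, convergent volumes and bounded $F$. Pass to a subsequence, and delete the occupied cells whose volumes tend to $0$. This does not increase $F$. The remaining occupied cells have bounded face areas, so their sides are bounded below, and hence also above. A further subsequence converges. This gives existence and lower semicontinuity. ∎

**Lemma 2.** *In a grid minimizer, the two slices in a split direction have linearly independent volume vectors. There are $\lambda,\mu$ such that the functional*
$$G(A',B')=F(A',B')-\lambda|A'|-\mu|B'|$$
*on configurations in $\mathbb R^N$ has the following properties.*

*(i) $G=0$ on every slice, in every direction.*

*(ii) If direction $i$ is split, $A'\subset\pi_iA$ and $B'\subset\pi_iB$, then $G(A',B')\ge0$.*

*(iii) A stack in direction $i$ of configurations with $G=0$, having volumes $(a,b)$, satisfies $F_i\ge\varphi$.*

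*(iv) If $V=1$, then $g_n(\beta')\le g_n(\beta)+(\mu-\lambda)(\beta'-\beta)/\varphi$ for $\beta'$ near $\beta$.*

*Moreover, $g_n$ is concave.*

*Proof.* If the two volume vectors were parallel, each slice would form an elementary stack. By Lemma 1 both would equal the shadow, so they would not differ.

Some direction is split, so the Lagrange multiplier rule applies to the interval lengths. It gives (i). Summing over the slices in one direction gives
$$\lambda a+\mu b=N\varphi,\tag{3}$$
and (iii) follows from minimality.

For (ii), insert a slab $(A',B')$ of height $\varepsilon$, and restore the volumes by adjusting the two old heights. Then $F$ changes by $\varepsilon G(A',B')$.

For (iv), adjust the two heights to reach the volumes $(1-\beta',\beta')$. By AM–GM, the result has $\Phi\le\varphi\,\big((\lambda+(\mu-\lambda)\beta')/N\big)^N$. Now take logarithms and use (3).

Finally, a lower semicontinuous function that is locally touched from above by an affine function at each interior point is concave. To see this, consider the leftmost minimum point of the function minus a chord. ∎

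**Lemma 3.** *If all grid minimizers with volumes $(a,b)$ are models, then the minimizers of $E$ are exactly the models of least energy.*

*Proof.* First, the slices of a rearranged model with volumes $(a,b)$ are determined by its shadow $(P,Q)$:

* If $P\cap Q=\emptyset$, they are $(P,Q)$ and, unless $|Q|/|P|=b/a$, also $(P,\emptyset)$.
* If $P=Q$, they are $(P,\emptyset)$ and $(\emptyset,Q)$.
* If $Q\subsetneq P$, they are $(P,\emptyset)$ and either $(P\setminus Q,Q)$, for $C_k$, or $(\emptyset,Q)$, for $T$. The model is $T$ exactly when $|P|=a^\gamma$ and the product sets $P,Q$ differ in every factor.

We show that every minimizer is a rearranged model, by induction on the number of non-simple directions. If there are none, this is the hypothesis. Otherwise let $i$ be non-simple. By Lemma 1 and induction, almost all elementary stacks in direction $i$ are rearranged models with the same shadow. So they have the same slices, and $i$ is simple, a contradiction.

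By (1), a minimizer of $E$ minimizes $F$ and gives equality in (1). The interval condition forces such a rearranged model to be a model. ∎

## 3. Grids without holes

**Lemma 4.** *A grid minimizer without holes is one of the $C_k$.*

*Proof.* Rescale the grid to the unit cube, so that $\log\Phi=\sum_j\log(1+tI_j)$. By concavity of the logarithm, the grid also minimizes $W=\sum_j w_jI_j$ among partitions of the cube with $|B|=\beta$. Here the weights $w_j=t/(1+tI_j)$ are frozen.

We prove the following for arbitrary positive weights, by induction on $n$.

*Claim: in every grid minimizer of $W$, one phase is a single cell.*

The claim determines the minimum. Grid minimizers of $W$ exist, as in Lemma 1. A box of volume $v$, with sides $s_j<1$ for $j\in K$ and $1$ otherwise, has $W=\sum_{K}w_jv/s_j$. When minimizing this over $K$ and the $s_j$ we may ignore the constraint $s_j<1$, because dropping an index with $s_j\ge1$ improves the sum. So for $0<\beta<1$ the minimum is
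$$W_n(\beta)=\min_{K\ne\emptyset}\ k\Big(\prod_{K}w_j\Big)^{1/k}\min(\beta,1-\beta)^{1-1/k},\qquad k=|K|,$$
and $W_n(0)=W_n(1)=0$. This function is concave, and it is continuous if $n\ge2$. It is strictly concave outside the interval where a constant term ($k=1$) gives the minimum.

The claim is trivial for $n=1$. For $n\geq2$, take a split direction $i$, whose slices have $B$-volumes $y_1\le\beta\le y_2$. Let $W_N$ be the minimum function for the other directions, and $c$ its chord over $[y_1,y_2]$. Comparing with a one-slab stack,
$$W_N(\beta)\ge W\ge w_iI_i+c(\beta),\qquad I_i\ge y_2-y_1,\qquad I_i>0 .$$
In particular $c(\beta)<W_N(\beta)$.

Suppose that $0<y_1$ and $y_2<1$. Then $N\ge2$. The function
$$f(\delta)=w_i\,\big|\{W_N\ge c+\delta\}\big|+c(\beta)+\delta$$
is concave between $\delta_-=-\min(c(0),c(1))<0$ and $\delta_+=W_N(\beta)-c(\beta)>0$. We have $f(0)\le W\le f(\delta_+)$. Also $f(\delta_-)\ge W$, since this value is attained by stacking a pure slice and an optimal slice. Hence $f$ is constant.

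The left endpoint of $\{W_N\ge c+\delta\}$ is convex in $\delta$ and the right endpoint is concave, so both are affine. Thus $W_N$ is affine near $y_1$ and near $y_2$, and so it is constant on $[y_1,y_2]$. This contradicts $c(\beta)<W_N(\beta)$.

So every split direction has a pure slice. Slices in different directions intersect, so these pure slices can be chosen of one colour. The other phase is then a single cell, which proves the claim.

If that cell has volume $v$ and exactly $k$ sides $s_j<1$, then
$$\Phi=\prod(1+tv/s_j)\ge(1+tv^{1-1/k})^k,$$
with equality only for equal $s_j$. For $k\ge2$ and $v\ge1/2$ this exceeds $\Phi_1=1+t$. So the grid is a diagonal image of $C_k$, and (2) fixes the scaling. ∎

## 4. Proof of Theorem 1

Let $n=3$. By Lemmas 3 and 4, it suffices to show that a grid minimizer with a hole is $T$.

Write $X,Y$ for the two phases, in either order, and $p,q$ for their multipliers. Lemma 2 has two consequences, also valid with the phases exchanged.

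**(R)** If a slice is a pure $X$-rectangle with sides $u,v$, then $p=1/u+1/v$. If the shadow of $X$ in a split direction contains such a rectangle, then $p\le1/u+1/v$.

**(S)** If $0<p\le q$, then $\varphi\le4/p^2+4t/q^2$. To see this, stack nested pure squares of sides $2/p$ and $2/q$.

### 4.1. Two pure slices

Suppose both slices in a split direction $i$ are pure. By (LW), a pure $X$-slice of area $u$ satisfies $pu=F\ge2\sqrt u$. So $u\ge4/p^2$, with equality only for a square. The same holds for $Y$. By (S), the two slices are nested squares.

Their sides are unequal, say $\alpha>s$, because there is a hole. Applying (R) in another direction shows that the larger slab has height $\alpha$. By (2), the smaller slab has height $ts$. The grid is $T$.

*From now on we assume that no direction has two pure slices, and we derive a contradiction.*

### 4.2. An exchange argument

Let $S_1,S_2$ be the slices in a split direction $i$. Let $\Delta$ be the set of cells of the cross-section where they differ. Two adjacent cells of $\Delta$ are *linked* if they have the same colour in $S_1$, or the same colour in $S_2$.

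**Lemma 5.** *Either $\Delta$ is connected by links, or one of $S_1,S_2$ is empty on all of $\Delta$.*

*Proof.* Let $\Delta=\Delta'\sqcup\Delta''$, with both parts nonempty and no link between them. Exchange the slices on $\Delta'$. That is, let $S_3$ equal $S_2$ on $\Delta'$ and $S_1$ elsewhere, and let $S_4$ be the reverse.

A line with colours $c,d$ costs $\frac12(\delta(\circ,c)+\delta(c,d)+\delta(d,\circ))$, where $\delta$ is the metric with $\delta(A,\circ)=\delta(B,\circ)=1$ and $\delta(A,B)=2t$. The exchange can alter the total cost only on lines joining $\Delta'$ to $\Delta''$.

Let such a line have colours $(c,d)$ in $S_1$ and $(c',d')$ in $S_2$. Then $c\ne c'$, $d\ne d'$, $c\ne d$ and $c'\ne d'$. As there are only three colours, $c'=d$ or $c=d'$. By the triangle inequality the exchange does not increase the cost. Thus $G(S_3)+G(S_4)\le0$, and both terms vanish by Lemma 2(ii).

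If $S_3$ or $S_4$ were empty, then $S_1,S_2$ would have disjoint supports. Translating one slab over the other would lower $F_i$, since $t<1$. So both are nonempty.

The volumes $(a,b)$ are attained by a stack of $S_1,S_3$ or by a stack of $S_3,S_2$. By Lemma 2(iii), this stack has the full shadow. Hence $S_2$ is empty on $\Delta''$ or $S_1$ is empty on $\Delta'$. Using $S_4$ instead, $S_2$ is empty on $\Delta'$ or $S_1$ is empty on $\Delta''$. No cell of $\Delta$ is empty in both slices, and the lemma follows. ∎

Regard the cells as the vertices of a cube graph. A *claw* is a vertex together with its three neighbours.

**(D1)** *Every 4-cycle has a monochromatic edge.*

Suppose a 4-cycle has none. In each of its two directions it gives two adjacent, unlinked cells of $\Delta$. So the second alternative of Lemma 5 fails, and these cells must be connected through the opposite face. In the first direction, this requires the opposite face to have a monochromatic edge in the second direction. In the second direction, it requires both of those edges to be bichromatic. This proves (D1).

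If some direction is not split, (D1) leaves only the pattern $XX/Y\circ$, which has two pure slices. So the grid is $2\times2\times2$.

**(D2)** *In no direction are the bichromatic edges exactly two diagonally opposite edges.*

Otherwise, by Lemma 5, one slice is empty on both edges. By (D1), that slice is a single cell, so $A\cup B$ is a claw. By (D1) again, exactly one leaf differs in colour from the centre. In the direction of that leaf both slices are pure. This proves (D2).

### 4.3. The remaining colourings

There are three nonempty colour classes, and the holes contain no face. By (D1), neither a class nor its complement meets a face in exactly a diagonal. So each of these sets is connected or is an antipodal pair.

An antipodal pair is impossible. The remaining hexagon would have at most two bichromatic edges, so some direction would violate (D2).

A connected class of size four is a face, a claw or a non-planar path.

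* A face gives two pure slices.
* The complement of a claw is a claw with one bichromatic edge, which violates (D2).
* The complement of a non-planar path is another such path. By (D2), it is cut at its middle edge. The class of size four is then not $\circ$, since that would give two pure slices.

If the sizes are $(6,1,1)$ or $(5,2,1)$, the complement of the largest class is a path. The largest class contains a face, so it is not $\circ$.

If the sizes are $(3,3,2)$, the smallest class is an edge. Its complement is a $2\times3$ array, divided into two rows or into two interlocking L's. In the case of two rows, the edge is not $\circ$, since that would give two pure slices.

Up to symmetry, seven patterns remain. Call the directions $x,y,z$, with interval lengths $x_0,x_1$, $y_0,y_1$, $z_0,z_1$. Each layer below is written as row $y_0$ / row $y_1$, with the columns in the order $x_0,x_1$.

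| pattern | layer $z_0$ | layer $z_1$ |
|---|---|---|
| 1 | XX / XX | XY / ∘∘ |
| 2 | XX / XX | YY / X∘ |
| 3 | XX / YX | ∘∘ / YX |
| 4 | YX / XX | Y∘ / ∘∘ |
| 5 | ∘X / YX | ∘X / YY |
| 6 | YX / ∘X | YX / ∘∘ |
| 7 | YX / XX | ∘X / XX |

### 4.4. Excluding the seven patterns

Put $x=x_0+x_1$, $y=y_0+y_1$ and $z=z_0+z_1$. The symbol $[x_0]$ denotes the slice over that interval, and also its equation $G=0$. By Lemma 2(ii), deleting a cell from a slice cannot decrease $G$.

**Pattern 1.** From $[z_0]$ and $[y_1]$ we get $p=1/x+1/y$ and $y=z_0$. The difference $[x_1]-[x_0]$ gives $(q-p)z_1=t$. Then $[y_0]-[y_1]$ gives $px=1+t$, that is, $x=ty<y$. So $p>1/y+1/z_0$, contradicting (R) in direction $x$.

**Pattern 2.** The difference $[x_0]-[x_1]$ gives $py_1=t$. Deleting $X$ from $[z_1]$ then changes $G$ by $-y_1-tx_0+px_0y_1=-y_1<0$.

**Pattern 3.** From $[y_0]$ we get $p=1/x+1/z_0$. With $c=1+t-qx_0-px_1$, the equations $[z_1]$ and $[y_1]$ read $x+cy_1=0=x+cz$. So $y_1=z$.

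The difference $[z_0]-[z_1]$ gives $tx_0=y_0(px-1)=xy_0/z_0$. Deleting $X$ from $[x_0]$ gives $tz_0\le y_0(pz_0-1)$, that is, $y_0\ge tx$. Hence $z_0\ge x^2/x_0>x$. So $p>2/z_0>1/y_1+1/z$, contradicting (R) in direction $x$.

**Pattern 4.** By $[x_1]$ and $[y_1]$ we have $x=y$. Scale so that $x=y=1$; then $p=1+1/z_0$. By $[z_1]$, $q=1/x_0+1/y_0$. So (R) for $Y$ in direction $y$ gives $z\le y_0$. Deleting $X$ from $[x_0]$ gives $y_1\ge t$. Therefore
$$F_y\le(1+t)z\le(1+t)(1-t)<1=F_z,$$
contradicting (2).

**Pattern 5.** From $[y_0]$ and $[x_0]$ we get $p=1/x_1+1/z$ and $q=1/y_1+1/z$. The difference $[z_0]-[z_1]$ reads
$$0=t(y_1-x_1)+(q-p)x_1y_1=(1-t)(x_1-y_1).$$
So $x_1=y_1=:s$ and $p=q$. The slice $[z_0]$ has area $u=s(x+y-s)$, and its equation $x+y+ts=pu$ becomes $u=(1+t)sz$. Hence $\varphi=F_z>u\ge4(1+t)/p^2$, contradicting (S).

**Pattern 6.** The difference $[z_0]-[z_1]$ gives $p=1/x_1$, whereas $[y_1]$ gives $p=1/x_1+1/z_0$.

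**Pattern 7.** By $[x_1]$ and $[y_1]$ we may scale so that $x=y=1$ and $p=1+1/z$. Then $\varphi=F_z=1$. The differences $[x_0]-[x_1]$ and $[y_0]-[y_1]$ give
$$y_0(qz_0-pz)=tz_0=x_0(qz_0-pz).$$
So $x_0=y_0=:s$. Together with $[z_1]$ and $[z_0]$ this yields
$$p=\frac2{1-s^2},\qquad q=\frac{2t}s,\qquad z=\frac{1-s^2}{1+s^2},\qquad z_0=\frac{2s}{t(1+s^2)} .$$
Since $z_0<z$, we have $2s<t(1-s^2)$. In particular $s<1/2$ and $p<q$.

By (S), $1\le(1-s^2)^2+s^2/t$. Hence $t\le1/(2-s^2)<4/7$, and so $(4t)^{1/3}<4/3$.

Now compare with a cube of volume $V<z$ in which $Y$ is a corner cube of volume $s^2z_0$. It has
$$\frac F3=V^{2/3}+t(s^2z_0)^{2/3}<\frac{(1-s^2)^{2/3}+(4t)^{1/3}s^2}{(1+s^2)^{2/3}}<1=\varphi,$$
because $(1+\xi)^{2/3}-(1-\xi)^{2/3}\ge4\xi/3$ on $[0,1]$. This contradicts minimality and proves Theorem 1. ∎

## 5. Small chambers and weak interfaces

**Proof of Theorem 3(b).** Take a grid minimizer. Let $B'\subset B$ consist of the points lying on some axis-parallel line that misses $A$, and put $b'=|B'|$.

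The set $(A\cup B)\setminus B'$ has the same projections as $A$. Moreover $F_i=|\pi_iA|+\int f_i$, where $f_i=t$ on $\pi_iB\cap\pi_iA$, $f_i=1$ on $\pi_iB\setminus\pi_iA$, and $f_i=0$ elsewhere. The product $\prod_i f_i(\pi_ix)$ equals $t^n$ on $B\setminus B'$ and is at least $t^N$ on $B'$. By (LW) and AM–GM,
$$F/n\ge(V-b')^\gamma+\big(t^{n/N}(b-b')+tb'\big)^\gamma .$$

The right side is concave in $b'$. At $b'=0$ it is $V^\gamma+tb^\gamma$, the value for $C_n$. At $b'=b$ it is strictly larger, since
$$V^\gamma-a^\gamma<\beta^{1/n}b^\gamma\le(t^\gamma-t)b^\gamma .$$
So $b'=0$, and $A\cup B$ gives equality in (LW). Thus the grid has no holes. By Lemma 4 it is some $C_k$, and $b'=0$ forces $k=n$. Lemma 3 completes the proof. ∎

**Lemma 6.** *There is $c_n>0$ such that grid minimizers have no holes when $t\le c_n\beta^{1/n}$.*

*Proof.* Otherwise, take a sequence of grid minimizers with holes, with a fixed colouring, $V=1$ and $t\beta^{-1/n}\to0$.

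*Step 1: holes are small in two directions.* We have $g_n(\beta)\le\log\Phi_n=o(\beta)$, so $\varphi\to1$. Since $g_n$ is concave and nonnegative,
$$g_n(\beta')\ge g_n(\beta)-o(1)\,|\beta'-\beta|\quad\text{uniformly in }\beta'.\tag{4}$$
Lemma 2(iv) gives $\mu-\lambda\to0$, and then (3) gives $\lambda,\mu\to N$.

A slice of volume $u$ satisfies $u\le\varphi$. By (LW) and $G=0$, it also satisfies $Nu^{1-1/N}\le(N+o(1))u$. So all slice volumes tend to $1$, and hence so do all sides of the grid.

Rescale the grid to the unit cube, and pass to a subsequence along which all lengths converge. Holes occupy a fraction $o(1)$ of every slice. So every hole has at least two sides tending to $0$.

Let $\zeta>0$ be the total volume of the holes. Then $1-m_j$ is the volume of the holes on empty lines in direction $j$. If a hole has a vanishing side in direction $j$ and lies on an empty $j$-line, its neighbour is a much larger hole. Its own volume is then $o(\zeta)$. Therefore
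$$\sum_j(1-m_j)\le(n-2+o(1))\,\zeta.\tag{5}$$

*Step 2: a competitor without holes.* Passing to a subsequence, each interval length $h$ either is $O(t)$ or satisfies $h/t\to\infty$. In the first case call the interval, and its direction, *thin*. Let $I_*$ be the sum of the $I_j$ over the thin directions.

The *parent* of a cell is obtained by replacing each of its thin sides by the complementary interval. Give each cell the colour of its parent, or the colour $A$ if the parent is a hole. Mark the quantities of this new configuration by bars. Let $Z$ be the total volume of the cells whose colour changed.

We claim that $Z=O(\zeta+tI_*)$. Take an occupied cell of volume $v$ whose colour changed, and walk to its parent one direction at a time. At the first change of colour we either cross mixed lines in a thin direction, of area at least $v/O(t)$, or enter a hole of volume at least $v$. This proves the claim.

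*Step 3: comparison.* In a thin direction, $\bar F_j=1$. In any other direction, a newly mixed line meets a changed cell, so $t\bar I_j\le tI_j+o(Z)$. All $F_j$ and $\bar F_j$ tend to $1$. Using (5),
$$\log\Phi-\log\bar\Phi\ \ge\ N\zeta-(n-2+o(1))\zeta+(1-o(1))\,tI_*-o(Z)\ \ge\ (1-o(1))(\zeta+tI_*).$$
On the other hand $|\bar\beta-\beta|=O(Z)$, so (4) gives $\log\Phi-\log\bar\Phi\le o(Z)$. This is a contradiction. ∎

**Proof of Theorem 2.** Let $t$ be so small that $t^{-1/n}-1\ge1/c_n$. Then every $\beta$ satisfies the hypothesis of Theorem 3(b) or that of Lemma 6. Lemmas 3 and 4 give the classification.

For $\beta=e^{-k}$ and $t\to0$, we have $t^{-1}\log\Phi_j\to\beta je^{k/j}$. This is smallest only at $j=k$. ∎

## 6. Proof of Theorem 3(a)

If $\beta<t/(1+t)$, then $\Phi_T<\Phi_1$ by Hölder's inequality. The sign of $\Phi_2-\Phi_1$ is that of $\beta-\kappa$. So the condition $\beta\ge\beta_*$ is necessary.

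Hölder's inequality also gives $\Phi_1\Phi_3>\Phi_2^2$. So the case $n=3$ follows from Theorem 1. For larger $n$ we use induction, with lower bounds that hold for all $\beta$.

### 6.1. Two comparison functions

Put $L=\log(1+t)$ and $\sigma=\max\{1,1/(eL)\}$, so that $\sigma t<1$. For $J\ge0$, $0\le y\le1$ and $k=1,2$, define
$$D_1(J)=\log(1+te^{-\sigma J}),\qquad D_2(J)=\max\{D_1(J),\,L-\beta_*J\},$$
$$\psi_k(y)=\inf_{J\ge0}\big(D_k(J)+J\min(y,1-y)\big).$$
Each $D_k$ is convex, has slopes in $(-\frac12,0)$, and tends to $0$. Legendre duality gives the following facts.

* The function $\psi_k$ is continuous, concave and symmetric, with $\psi_k(0)=0$.
* Its supporting line of slope $J\ge0$ is $D_k(J)+Jy$. For $J>0$ the contact set is $-\partial D_k(J)$.
* It equals its maximum $L$ on a nondegenerate interval inside $[\frac t{1+t},\frac1{1+t}]$. For $k=2$ this interval contains $[\beta_*,1-\beta_*]$.

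We also have
$$\psi_k(y)\ge (y/\sigma)\log(1/y).\tag{6}$$
For $y\le\frac12$, put $z=e^{-\sigma J}$ and use $D_1(J)\ge Lz\ge z/(e\sigma)\ge(y/\sigma)\log(z/y)$. For $y\ge\frac12$, use symmetry and $(1-y)\log\frac1{1-y}\ge y\log\frac1y$.

### 6.2. The inductive step

**Lemma 7.** *Let $\psi=\psi_k$ and assume $g_N\ge\psi$. Let $i$ be a split direction of a grid minimizer in $\mathbb R^n$. If $k=2$, assume also that $F_i/m_i\le w_0:=e^{L/4}$. Then $g_n(\beta)\ge\psi(\beta)$. The inequality is strict if $k=2$ and $\beta_*\le\beta\le\frac12$.*

*Proof.* Assume $g_n(\beta)\le\psi(\beta)$, and scale so that $F_i=1$. Let the slices have volumes $u_1,u_2\le m_i\le1$ and $B$-fractions $y_1<\beta<y_2$. Let $\omega_1,\omega_2$ be the fractions of $V$ in the two slabs.

Applying weighted AM–GM to each $F_j/V$, $j\ne i$, gives
$$g_n(\beta)\ge\sum_l\omega_l\big(\psi(y_l)-\log u_l\big)=\ell_0(\beta),$$
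where $\ell_0$ is the affine function with $\ell_0(y_l)=\psi(y_l)-\log u_l$.

The function $\psi-\ell_0$ is nonpositive at $y_1,y_2$. So it attains its maximum $\theta\ge\psi(\beta)-g_n(\beta)\ge0$ at some $y_*\in(y_1,y_2)$. If $\theta=0$ we take $y_*=\beta$. The line $\ell=\ell_0+\theta$ supports $\psi$ at $y_*$. Exchanging the phases if necessary, we have $y_*\le\frac12$ and $\ell(y)=D+Jy$, with $J\ge0$ and $D=D_k(J)$.

We will verify in each case below that
$$e^{-D}\ge1-y_*,\qquad e^{-D-J}>y_* .\tag{7}$$
For $1\le w\le e^D$, put $[y_-,y_+]=\{\ell-\psi\le\log w\}$ and
$$h(w)=\min(we^{-D},1-y_-)+\min(we^{-D-J},y_+)-1-\frac{w-1}t .$$
Both $-y_-$ and $y_+$ are concave nondecreasing functions of $\log w$. So $h$ is concave, and (7) gives $h(1)\ge0$. We claim that (7) implies, for $w=1/m_i$,
$$1<w\le e^D,\qquad h(w)\le0,\qquad\text{and } h(w)<0\text{ if }\theta>0 .\tag{8}$$

To prove this, let $\Gamma=e^{\psi-\ell}$. Then $\Gamma(y_l)=u_le^{-\theta}\le1/w$. The functions $\Gamma$, $(1-y)\Gamma$ and $y\Gamma$ are log-concave. Since $\Gamma(0)\le\Gamma(y_1)$, we get $w\le e^D$. Moreover,
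$$(1-y_1)\Gamma(y_1)+y_2\Gamma(y_2)\le|\pi_iA|+|\pi_iB|=\frac1w\Big(1+\frac{w-1}t\Big),\tag{9}$$
with strict inequality if $\theta>0$.

By (7) and log-concavity, the first term on the left is at least $1-y_*$, and the second exceeds $y_*$. Hence $w>1$. It follows that $y_1\in[0,y_-]$, $y_2\in[y_+,1]$ and $\Gamma(y_\pm)=1/w$. Bounding each term on the left of (9) below by the smaller of its endpoint values gives (8).

**Case 0: $J=0$.** Here $D=L$ and $\frac t{1+t}\le y_*\le\frac12$, so (7) holds. We have $h(1)>0$ and $h(e^L)=0$. So $h>0$ on $[1,e^L)$.

**Case 1: $J>0$ and $D_k=D_1$ near $J$.** Put $z=e^{-\sigma J}$. Then $e^D=1+tz$ and $y_*=\sigma tz/(1+tz)$. So (7) follows from $\sigma\ge1>\sigma t$. At $w=e^D$ we have $y_-=0$, and $y_+\ge z$ by (6). Thus $h(e^D)=\min(e^{-J},y_+)-z\ge0$, and $h\ge0$ on $[1,e^D]$.

**Case 2: $k=2$, $J>0$ and $D=L-\beta_*J\ge D_1(J)$.** We show that (7) holds and that $h>0$ on $(1,w_0]$.

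By strict convexity,
$$D\le L-\tfrac t{1+t}J<\log(1+te^{-J}).\tag{10}$$
So $\sigma\neq1$. That is, $L<1/e$ and $\sigma=1/(eL)$. In this range,
$$0.219<\beta_*<0.31,\qquad \beta_*\ge1-e^{-L}\ge\tfrac56L,\qquad\beta_*\ge\kappa\ge\tfrac14-\tfrac L8 .$$
For the first bound, distinguish $t\le0.281$ from $t\ge0.281$. The last bound is the tangent at $0$ to the convex function $\kappa=(1+e^{L/2})^{-2}$.

Put $j=J/L$. From $D\ge D_1(J)\ge Le^{-j/e}$ we get $\beta_*j\le1-e^{-j/e}$. Hence $j<3.2$ and $\beta_*j<0.7$. Consequently $J<0.84$ and $D>0.3L$, so $w_0<e^D$.

Now $e^{-D}\ge e^{-L}\ge1-\beta_*$, and $D+J=L+(1-\beta_*)J<\log3$. So (7) holds with $\beta_*$ in place of $y_*$. If $y_*\ne\beta_*$, then $D=D_1(J)$ and $y_*$ lies between $\beta_*$ and $-D_1'(J)$. In that case (7) follows by also using the computation of Case 1.

It remains to prove $h(w_0)>0$. First replace the second minimum in $h$ by $we^{-D-J}$. The resulting concave function is positive at $1$ by (7), and at $e^D$ by (10). So it is positive at $w_0$.

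For the other entry of that minimum, note that $\psi=L$ on $[\beta_*,1-\beta_*]$. So at $w_0$,
$$y_+\ge y_0:=\min\{1-\beta_*,\ \beta_*+\tfrac1{4j}\}.$$
Since $(w_0-1)/t<\frac14$, it suffices to prove the following two inequalities at $w_0$.

*First inequality: $w_0e^{-D}+y_0\ge\frac54$.* We have $w_0e^{-D}\ge1-\frac34L+\beta_*jL$. This suffices if $y_0=1-\beta_*$. Otherwise, by AM–GM,
$$w_0e^{-D}+y_0\ge1-\tfrac34L+\beta_*+\sqrt{\beta_*L}\ge\tfrac54+\Big(\sqrt{5/6}-\tfrac78\Big)L>\tfrac54 .$$

*Second inequality: $y_-\le y:=y_0-\frac14$.* If $j\le1$, then $y\ge\beta_*\ge y_-$. If $1<j<3.2$, then $y=\beta_*+\frac1{4j}-\frac14$ lies in $(0.04,0.31)$, and
$$\frac{\ell(y)-L/4}{L}=1-\frac j4\le\min\Big\{\frac34,\frac1j\Big\}\le\min\Big\{\frac34,\ 4y+0.124\Big\}\le ey\log\frac1y .$$
For the last step, note that $ey\log(1/y)$ is concave and increasing on this range. It exceeds $0.34$ at $y=0.04$ and $0.77$ at $y=0.15$. By (6), $\ell(y)-\psi(y)\le L/4$, so $y_-\le y$. This completes Case 2.

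In every case, (8) rules out $\theta>0$. This proves $g_n(\beta)\ge\psi(\beta)$. If $k=2$, $\theta=0$ and $\beta_*\le\beta=y_*\le\frac12$, then we are in Case 0 or Case 2. There $h>0$ on $(1,w_0]$, which again contradicts (8). This proves the strict inequality. ∎

### 6.3. Conclusion

We have $g_1=L$ on $(0,1)$. So Lemma 7 and induction give $g_n\ge\psi_1$ for all $n$.

The function $g_3$ is concave and symmetric, lies above $\psi_1$, and satisfies $g_3(\beta_*)=L$. Each of its supporting lines of slope $J\ge0$ therefore has intercept at least $D_2(J)$. Hence $g_3\ge\psi_2$.

Let $n\ge4$, assume $g_N\ge\psi_2$, and take a grid minimizer. By (LW),
$$\prod_i (F_i/m_i)\le\Phi\le1+t .$$
So some direction $i$ has $F_i/m_i\le w_0$. If it is split, Lemma 7 gives $g_n(\beta)\ge\psi_2(\beta)$. If it is not split, the grid has the same $\Phi$ as its slice, so $g_n(\beta)\ge g_N(\beta)$. Thus $g_n\ge\psi_2$. In particular $g_n=L$ on $[\beta_*,\frac12]$, and $C_1$ is a minimizer there.

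For these $\beta$, the strict inequality in Lemma 7 shows that direction $i$ is not split. So the grid is the product of an interval and a grid that minimizes $\Phi$ in $\mathbb R^N$. By induction and (2), it is $C_1$, or it is $C_2$ with $\beta=\kappa$. Lemma 3 completes the proof. ∎
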